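\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Hin}{H_{\rm in}}
\newcommand{\Hc}{H_{\rm cell}}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}

\title{Exact non-abelian loop ground states from nearest-neighbour exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
I show that every string-net phase occurs in a spin-1/2 model on the
square lattice with only nearest-neighbour two-spin interactions and a
periodic field. For the doubled Fibonacci phase, and for the doubled
$SU(2)_k$ loop phases at every $k$, the exchange can be of isotropic
Heisenberg or of XY form. The ground states are found exactly, and the
gap and its stability are proved. The construction is
non-perturbative, and it encodes any gapped Hamiltonian of
Rokhsar-Kivelson type. The price is a large unit cell.
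\end{abstract}

\maketitle

How simple can a magnet be and still have non-abelian anyons? The
question matters for topological quantum computation \cite{Nayak},
because the standard solvable models are far from simple. The abelian
toric code has four-spin interactions \cite{Kitaev97}, while the
``string-net'' models couple twelve spins at a time \cite{LevinWen}.
Quantum loop models \cite{Freedman01} aim to do better. Their ground
states are sums over loop configurations with weight
$d=2\cos(\pi/(k+2))$ per loop. Their Hamiltonians are of
Rokhsar-Kivelson (RK) type \cite{RK}, i.e.\ sums of non-negative local
terms which all annihilate the ground state.

Fendley equipped the loops with a topological inner product, and
proposed that at $d=\sqrt2$ a gapped non-abelian phase can arise from
two-state spins on the square lattice with four-spin interactions
\cite{Fendley07}. The gap was left unproved. Fendley, Isakov and Troyer
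later found numerical evidence for a gapped Fibonacci phase in a
related model with eight-spin terms \cite{FIT}. They suggested that
their Hamiltonian is the minimal one with two-state spins and an exact
ground state in this phase, and asked for a two-body version with more
states per site.

Two-body models are known in several cases. Kitaev's honeycomb model
and its relatives are solved by free fermions, and their non-abelian
anyons are of Ising type \cite{Kitaev06}. Ocko and Yoshida realized the
quantum doubles of finite groups exactly by using many-level
particles, and left open whether non-commuting terms can be treated
similarly \cite{OY}. Perturbative gadgets reach more phases, but give
the ground states only order by order \cite{Koenig,BBD}.
Nearest-neighbour Heisenberg and XY models can approximate any local
Hamiltonian, if the couplings are allowed to grow with the size of the
system \cite{CMP}. Flat Chern bands give exact zero modes, but use
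longer-range hopping \cite{KM}. Most recently, a gap has been proved
for two-body blockade models of two-state spins in the quantum-double
phases, whose ground states are not known in closed form \cite{Fell}.
None of these results gives Fibonacci or general $SU(2)_k$ order with
two-state spins, two-spin interactions, exact ground states and a
proof of a gap.

In this paper I obtain all of these at once, with the Hamiltonian
\be
H=\sum_{\langle ij\rangle}J_{ij}
(\sigma^x_i\sigma^x_j+\sigma^y_i\sigma^y_j+\lambda\,\sigma^z_i\sigma^z_j)
+\sum_i B_i\sigma^z_i .
\label{XXZ}
\ee
The first sum is over nearest neighbours on the square lattice. The
anisotropy $\lambda$ is any number between $0$ (XY) and $1$
(Heisenberg).

The input is an RK Hamiltonian $\Hin=\sum_p h_p$ on an $L\times L$
torus, $L\ge3$, with $q$ states at each vertex. Each $h_p$ is an
orthogonal projector acting on the four corners of the plaquette $p$,
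and the $h_p$ need not commute. The ground space of any finite-range RK
model can be described this way after grouping sites. Let $\Delta$ be
the lowest non-zero eigenvalue of $\Hin$, and let
$\delta=\min(1,\Delta)$. The result is as follows.

{\em For each $q$ there are an integer $\ell$ and a constant $c_q>0$
with the following property. For every $\Hin$ with real $h_p$ and every
$\lambda\in[0,1]$, there are couplings $|J_{ij}|,|B_i|\le1$ on the
$\ell L\times\ell L$ torus such that:

(a) the ground space of $H$ is exactly the image of that of $\Hin$
under three layers of local unitaries, with ancillas which begin and
end in a product state;

(b) the gap of $H$, over all magnetization sectors, is at least
$c_q\delta$;

(c) if $\Hin$ is translation invariant, the couplings have period
$\ell$;

(d) if $\Hin$ is a string-net model, the gap survives all
sufficiently weak finite-range perturbations, uniformly for large $L$.

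For complex $h_p$ the same holds once nearest-neighbour terms
$\sigma^x_i\sigma^y_j-\sigma^y_i\sigma^x_j$ are allowed in
(\ref{XXZ}).}

Every string-net model can be written as such an $\Hin$, with commuting
$h_p$ and hence $\delta=1$ \cite{LevinWen,JNPW}. The states at a vertex
are the ways for four labelled strands to fuse to the identity, with
the topological inner product. For example, $q=13$ for Fibonacci
strands and $q=34$ for $SU(2)_2$. The fusion matrices of the Fibonacci
and $SU(2)_k$ theories are real, and so are their $h_p$. Thus for every
$k$ there is a Heisenberg model (\ref{XXZ}) with exactly $(k+1)^2$
ground states on the torus, a gap, and doubled $SU(2)_k$ topological
order. There is no barrier at $d=\sqrt2$ or at any larger $k$.

This may seem to contradict a known theorem. A two-spin RK Hamiltonian
for two-state spins always has a ground state which is a product of
one- and two-spin states \cite{CCDJZ}. However, (\ref{XXZ}) will be
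frustrated bond by bond. It becomes of RK type only after its terms are
regrouped over larger regions.

I first rewrite $\Hin$ in terms of constraints which factorize between
two neighbouring ``cells''. I then store the state of each cell in a
single magnon, and enforce the constraints through the fact that two
magnons cannot occupy one site. The first step uses hopping ancillas in
the spirit of \cite{Koenig,OY}. The second builds on localized magnons
\cite{Schulenburg}, and on the idea of Childs, Gosset and Webb that
contact repulsion in a degenerate band can enforce quantum logic
\cite{CGW}. Their graphs are not confined to a plane, and their energy
bounds decrease with the size of the system. Here the couplings must
lie on the square lattice, the inner product must be reproduced
exactly, and the gap must be independent of $L$.

To define the cells, give each vertex $v$ a register with $q+4$ states.
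These are $|a\rangle$ for $a=1,\dots,q$, and a pointer $|p\rangle$ for
each plaquette touching $v$. Give each plaquette $p$ one slot $pv$ for
each of its corners, with states $|a\rangle$ and an empty state
$|\emptyset\rangle$. A cell is either a register or the four slots of
one plaquette, so there are $M=2L^2$ cells. The original state at $v$
is encoded by the isometry
\be
W_v|a\rangle=\frac{1}{\sqrt5}\Big(|a\rangle_v
+\sum_{p\ni v}|p\rangle_v|a\rangle_{pv}\Big),
\label{Wdef}
\ee
where the slots of $v$ not displayed are empty. Different $W_v$ map
into different tensor factors. Let $W=\bigotimes_v W_v$ and
$\Pi_v=W_v^{}W_v^\dagger$.

A constraint is a bra which is required to annihilate the state. For
each corner $v$ of each $p$, take
\begin{gather}
\sqrt q\,\langle p|_v\langle\emptyset|_{pv},\qquad
\langle s|_v\langle a|_{pv}\quad(s\ne p),
\label{con1}\\
\big(\langle a|+\langle p|\big)_v
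\big(\langle\emptyset|-\langle a|\big)_{pv},
\label{con2}
\end{gather}
for all $a$ and all register states $s\ne p$. Each is tensored in turn
with every basis bra of the other three slots of $p$. For the
lower-left corner $v$ of $p$, take in addition
\be
\langle p|_v\,\big(\langle a_1a_2a_3a_4|h_p\big)
\label{con3}
\ee
for all $a_1,\dots,a_4$. Here $h_p$ acts on the slots of $p$, and is
zero if any of them is empty. Every constraint is a product
$\langle f_r|\langle f'_r|$ of bras on two neighbouring cells. Define
$$
\Hc=\sum_r|f_r\rangle\langle f_r|\otimes|f'_r\rangle\langle f'_r|
=\sum_v S_v+\sum_p K_p .
$$
Here $S_v$ comes from (\ref{con1}) and (\ref{con2}), and the projector
$K_p=|p\rangle\langle p|_v\otimes h_p$ comes from (\ref{con3}).

This Hamiltonian inherits the ground space and the gap of $\Hin$. Call
a configuration legal at $pv$ if the slot is filled exactly when the
register points to $p$, and let $I_{pv}$ project onto the illegal
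configurations. The hopping constraint
$t_{pa}=\langle a,\emptyset|-\langle p,a|$ equals (\ref{con2}) plus
$\langle a,a|-\langle p,\emptyset|$. The Cauchy-Schwarz inequality for
these three terms gives
$$
\sum_{p\ni v}\Big(I_{pv}+\sum_a t_{pa}^\dagger t^{}_{pa}\Big)\le 4S_v .
$$
The left side preserves the span of the configurations legal at all
four slots of $v$, and is at least $1$ on its complement. On that span
it consists of $q$ copies of the Laplacian of a star with four arms.
The eigenvalues are $0,1,1,1,5$, and the zero modes are (\ref{Wdef}).
Hence
\be
1-\Pi_v\le 4S_v,\qquad S_vW_v=0 .
\label{star}
\ee

Now let $W_p$ and $\Pi_p$ be the products of $W_v$ and of $\Pi_v$ over
the corners of $p$, and let $\widehat h_p=W_p^{}h_p^{}W_p^\dagger$. In
(\ref{Wdef}) each slot is filled with probability $1/5$, so
$\Pi_pK_p\Pi_p=5^{-4}\,\widehat h_p$. The inequality
$\|K_p\Pi_p\psi\|^2\le2\|K_p\psi\|^2+2\|(1-\Pi_p)\psi\|^2$ then gives
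\be
\widehat h_p\le 1250\Big(K_p+\sum_{v\in p}(1-\Pi_v)\Big).
\label{plaq}
\ee
Summing over $p$ and using (\ref{star}) yields
$$
\sum_p\widehat h_p+\sum_v(1-\Pi_v)\le C_0\Hc,\qquad C_0=20004 .
$$
The left side commutes with every $\Pi_v$. It is a copy of $\Hin$ on
the range of $W$, and is at least $1$ on the complement. Conversely,
all the constraints annihilate $W\ker\Hin$. Therefore
\be
\ker\Hc=W\ker\Hin,\qquad {\rm gap}(\Hc)\ge\delta/C_0 .
\label{cellgap}
\ee

The next task is to design a hopping problem for one magnon whose zero
modes are the states of the cells. Let $x_i$ be the amplitude at site
$i$ of a fine square lattice. For each basis state $\alpha$ of each
cell $c$, one site is designated a source, and its amplitude is called
$z_{c\alpha}$. Every other site is an output of exactly one element of
a linear circuit without feedback. The energy $x^\dagger Tx$ is a sum
over elements of three kinds. An idle site contributes $|x_i|^2$. A
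bond of gain $w$, from a site $j$ to its neighbour $i$, contributes
\be
|x_i-wx_j|^2 .
\label{bond}
\ee
A mixer occupies an elementary square with corners $1,2,3,4$ in cyclic
order. Its inputs are $1,3$, its outputs are $2,4$, and it contributes
\be
|x_2-x_1+x_3|^2+|x_4+x_1+x_3|^2 .
\label{mixer}
\ee
The terms $\bar x_1x_3$ cancel in (\ref{mixer}), so $T$ has only
on-site and nearest-neighbour entries.

A zero mode of $T$ is fixed by its source amplitudes, which are
arbitrary. Its amplitude at $i$ is a linear form $\xi_i(z)$, and I say
that the site carries $\xi_i$. A chain of bonds, or wire, transports
and rescales a form. Wires may branch, and a mixer adds two forms. Two
forms $\xi,\xi'$ can also be made to cross within the plane, by a
standard trick \cite{McColl}. Branch both, form $\xi+\xi'$ between
them, branch the sum, and subtract $\xi$ on one side and $\xi'$ on the
other. Any list of linear forms can therefore be delivered in any order
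by a planar circuit.

Assign to each cell the diamond-shaped region around its vertex or
plaquette centre. Within this region build a circuit which uses only
the sources of that cell, and which does two things. First, it has a
test site carrying $z_{c\alpha}+\omega z_{c\beta}$ for each
$\alpha<\beta$ and each $\omega=\pm1,\pm i$. (When the $h_p$ are real,
omit $\omega=\pm i$, so that $T$ is real.) Second, for each constraint
$r$ involving the cell, it brings the form
$f_r(z)=\sum_\alpha\langle f_r|\alpha\rangle z_{c\alpha}$ to the border
of the region. There $f_r$ meets the form $f'_r$ of the neighbouring
cell in a mixer, which I call a junction. The two outputs of the
junction carry $f_r-f'_r$ and $-f_r-f'_r$, and lead nowhere. They are
the only sites shared between cells.

This circuit is a periodic planar graph of degree at most three. On a
fine enough lattice its wires can be drawn as disjoint paths of two or
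more bonds, its mixers as elementary squares, and a free site can be
left next to each source and test site. This fixes $\ell$. The layout
depends only on $q$, because $h_p$ enters only through the gains, which
are bounded. For later use I factor the gain of each wire so that every
bond obeys
\be
\re w\le0\quad\hbox{or}\quad w=2 .
\label{gains}
\ee
To do so, give the middle bonds gain $-1$ and the first bond gain $-1$
or $2$, whichever leaves $\re w\le0$ for the last.

As in \cite{Fendley07}, the inner product needs care. If the zero modes
belonging to different sources were not orthonormal, the ground state
would be deformed non-unitarily and could lose its topological order.
The outputs of a junction contribute $2|f_r|^2+2|f'_r|^2$ to
$\sum_i|\xi_i(z)|^2$, so different cells are already orthogonal. Within
one cell this sum is some Hermitian form
$\sum_{\alpha\beta}G_{\alpha\beta}\bar z_\alpha z_\beta$. Attach the
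free site next to each test site by a bond of gain $-s_\omega$, where
$$
s_\omega^2=\max\big(0,-\re(\bar\omega\,G_{\alpha\beta})\big),
\qquad s_\omega\ge0 .
$$
This adds $s_\omega^2|z_\alpha+\omega z_\beta|^2$ to the form. Since
$\sum_\omega\omega s_\omega^2=-G_{\alpha\beta}$, the off-diagonal
entries cancel. Attaching the free site next to each source in the same
way raises all diagonal entries to a common value $\Lambda$, which can
be chosen to depend only on $q$. All remaining sites are idle. Now
\be
\sum_i|\xi_i(z)|^2=\Lambda\sum_{c,\alpha}|z_{c\alpha}|^2 .
\label{ortho}
\ee
Writing
$\xi_i(z)=\sqrt\Lambda\sum\phi_{c\alpha}(i)z_{c\alpha}$ thus defines an
orthonormal basis $\phi_{c\alpha}$ of zero modes, each confined to one
cell and its junctions.

Two more constants are needed. Let $P$ be the projector onto the zero
modes, and let $m$ bound the number of non-zero entries in any row of
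$P$. Next write $T=A^\dagger A$, where the rows of $A$ are the linear
expressions whose squares make up the energy. Given any $x$, subtract
the zero mode with the same source amplitudes. The difference is found
from $Ax$ by solving the circuit forwards, so it equals $\Gamma Ax$ for
a matrix $\Gamma$ with bounded range and bounded entries. Hence
\be
1-P=YA,\qquad Y=(1-P)\Gamma .
\label{Ydef}
\ee
Let $\kappa$ bound the sum of $|Y_{ij}|$ along any row or column. Both
$m$ and $\kappa$ can be chosen to depend only on $q$.

I can now write down the Hamiltonian. A magnon is an up spin, so let
$n_i=\sigma_i^+\sigma_i^-$ and $N=\sum_in_i$. Define
\begin{align}
H_0&=\sum_{i,j}T_{ij}\,\sigma_i^+\sigma_j^-,\nonumber\\
H_\lambda&=H_0+2\lambda\sum_{\langle ij\rangle}(\re T_{ij})\,n_in_j,
\nonumber\\
H&=H_\lambda-\mu\,(N-M),
\label{Hdef}
\end{align}
where $\mu>0$ is fixed in (\ref{mudef}) below. Up to a constant this is
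(\ref{XXZ}) with $J_{ij}=\re T_{ij}/2$. Any imaginary part of $T$ gives
the extra terms allowed in the complex case.

The $n_in_j$ terms are attractive on some bonds, so I first check that
they do no harm. Each bond with $T_{ij}\ne0$ belongs to one element,
and $H_\lambda$ is a sum of number-conserving operators $e_\lambda$,
one for each element. With fewer than two magnons on the element,
$e_\lambda=e_0\ge0$. Two magnons on a bond (\ref{bond}) have energy
$1+|w|^2-2\lambda\re w$, which is at least $(1+|w|^2)/5$ by
(\ref{gains}).

For a mixer, set $\lambda=1$. The two-magnon states
$(12),(23),(34),(41)$ have diagonal energies $1,5,5,5$, and are not
coupled to one another. The states $(13),(24)$ have diagonal energies
$4,2$, and the first four are coupled to this pair by $(1,1)$,
$(-1,1)$, $(1,1)$ and $(1,-1)$ respectively. Eliminating the first four
leaves the Schur complement
$$
\frac15\begin{pmatrix}12&-4\\-4&2\end{pmatrix},
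$$
which is positive definite. With three magnons the diagonal entries are
$8,9,4,5$, and each row has two off-diagonal entries $\pm1$. With four
the energy is $10$. So $e_1$ is positive definite whenever two or more
magnons are present. Since $e_\lambda=(1-\lambda)e_0+\lambda e_1$,
there is an absolute constant $\theta>0$ with $e_\lambda\ge\theta e_0$
for all elements and all $\lambda\in[0,1]$. Thus
\be
H_\lambda\ge\theta H_0 .
\label{theta}
\ee

The gap comes from viewing the spin Hilbert space ${\cal S}$ as the
subspace of a bosonic Fock space on which $b_i^2=0$ for all $i$. The
annihilation operator $b_i$ maps ${\cal S}$ to itself, and acts there
as $\sigma_i^-$. Split it as $b_i=\beta_i+\gamma_i$, where
$$
\beta_i=\sum_jP_{ij}b_j=\frac{\xi_i(a)}{\sqrt\Lambda},\qquad
a_{c\alpha}=\sum_j\overline{\phi_{c\alpha}(j)}\,b_j .
$$
Here $\xi_i(a)$ means $\xi_i$ with $z_{c\alpha}$ replaced by
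$a_{c\alpha}$. By (\ref{ortho}) the $a_{c\alpha}$ are canonical bosons.
Therefore $N=N_\perp+\sum_cN_c$, where
$N_c=\sum_\alpha a^\dagger_{c\alpha}a^{}_{c\alpha}$ counts the bosons
in the zero modes of cell $c$, and
$N_\perp=\sum_i\gamma_i^\dagger\gamma_i^{}$ counts those outside the
zero modes. These operators commute, and have non-negative integer
spectrum on Fock space. They do not preserve ${\cal S}$, so I use only
their expectation values in a state $\psi\in{\cal S}$.

By (\ref{Ydef}) and Cauchy-Schwarz,
$\|\gamma_i\psi\|^2\le\kappa\sum_j|Y_{ij}|\,\|(Ab)_j\psi\|^2$. Since
$\langle H_0\rangle=\sum_j\|(Ab)_j\psi\|^2$, summing over $i$ gives
\be
\langle N_\perp\rangle\le\kappa^2\langle H_0\rangle .
\label{perp}
\ee
The key point is that the hard core forces magnons out of the zero
modes whenever these would collide. Since $b_i^2\psi=0$,
$$
\beta_i^2\psi=-(b_i+\beta_i)\gamma_i\psi .
$$
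The vector $\gamma_i\psi$ lies in ${\cal S}$. There $b_i+\beta_i$ has
norm at most $1+\sum_j|P_{ij}|\le2\sqrt m$. It follows that
\be
\sum_i\|\xi_i(a)^2\psi\|^2\le4m\Lambda^2\langle N_\perp\rangle .
\label{collide}
\ee

The left side of (\ref{collide}) contains every interaction that is
needed. For commuting operators $X$ and $X'$, the parallelogram law
gives
$$
\|(X+X')^2\psi\|^2+\|(X-X')^2\psi\|^2\ge8\|XX'\psi\|^2 .
$$
The sources of cell $c$ and its test sites with $\omega=\pm1$ therefore
contribute at least
$$
\sum_\alpha\|a_{c\alpha}^2\psi\|^2
+2\sum_{\alpha<\beta}\|a_{c\alpha}a_{c\beta}\psi\|^2
=\langle N_c(N_c-1)\rangle .
$$
Likewise, the outputs of the junctions contribute at least
$\langle V\rangle$, where
$$
V=\sum_r\big(f_r(a)f'_r(a)\big)^\dagger f_r(a)f'_r(a).
$$
Now choose
\be
\mu=\frac{\theta}{2\kappa^2(1+4m\Lambda^2)} .
\label{mudef}
\ee
Combining (\ref{theta}), (\ref{perp}) and (\ref{collide}) gives
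$$
\langle H_\lambda\rangle\ge
2\mu\Big\langle N_\perp+\sum_cN_c(N_c-1)+V\Big\rangle .
$$
Subtract $\mu(N-M)=\mu N_\perp+\mu\sum_c(N_c-1)$, and use
$(n-1)(2n-1)\ge(n-1)^2$ for integer $n$. For all $\psi\in{\cal S}$ this
yields
\be
\langle H\rangle\ge\mu\langle R\rangle,\qquad
R=N_\perp+\sum_c(N_c-1)^2+V .
\label{main}
\ee

The operator $R$ is easy to analyze on Fock space, because $V$ is
non-negative and commutes with $N_\perp$ and every $N_c$. The sector
with $N_\perp=0$ and all $N_c=1$ is the Hilbert space of the cells,
with orthonormal basis $\prod_ca^\dagger_{c\alpha_c}|{\rm vac}\rangle$.
In this sector $R=\Hc$, and in every other sector $R\ge1$. By
(\ref{cellgap}), the gap of $R$ is at least $\delta/C_0$, and its
kernel consists of the states
\be
|\Phi\rangle=\sum_{\{\alpha_c\}}
\langle\{\alpha_c\}|W|\Psi\rangle\,
\prod_ca^\dagger_{c\alpha_c}|{\rm vac}\rangle
\label{Phi}
\ee
with $\Hin|\Psi\rangle=0$.

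These are zero-energy spin states. Since $\gamma_i\Phi=0$ for all $i$,
we have $b_ib_j\Phi=\xi_i(a)\xi_j(a)\Phi/\Lambda$. Suppose that $i=j$,
or that $i$ and $j$ belong to the same element. Then either $\xi_i$ and
$\xi_j$ involve a single cell, or both are combinations of $f_r$ and
$f'_r$ for one junction. Each cell holds only one boson, and
$f_r(a)f'_r(a)\Phi=0$, so $b_ib_j\Phi=0$ in both cases. Thus
$\Phi\in{\cal S}$, and the $n_in_j$ terms in (\ref{Hdef}) annihilate
it. Moreover, $H_0\Phi=0$ because $AP=0$, and $N\Phi=M\Phi$. Hence
$H\Phi=0$.

By (\ref{main}), every spin state orthogonal to the states (\ref{Phi})
has energy at least $\mu\delta/C_0$. So (\ref{Phi}) gives all the
ground states, and
\be
{\rm gap}(H)\ge\frac{\theta\,\delta}{2C_0\kappa^2(1+4m\Lambda^2)} .
\label{gap}
\ee
The couplings are bounded in terms of $q$ alone, so rescaling $H$
proves (b). The couplings in a cell depend on at most one $h_p$, which
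proves (c).

To prove (a), replace the two output sites of each junction by the
modes $(b_2-b_4)/\sqrt2$ and $-(b_2+b_4)/\sqrt2$. These carry
$\sqrt2f_r$ and $\sqrt2f'_r$, so every site or mode now belongs to a
single cell. Represent each by one spin. The first layer of the circuit
is $W$. The second maps the state $|\alpha\rangle$ of each cell $c$ to
the one-magnon state $\phi_{c\alpha}$ on the spins of that cell, which
is an isometry by (\ref{ortho}). The third is a two-spin gate at each
junction. It fixes $|\!\downarrow\downarrow\rangle$ and
$|\!\uparrow\uparrow\rangle$, and rotates the one-magnon states from
the modes back to the sites. The two modes of a junction are never both
occupied in (\ref{Phi}), so this gate agrees with the bosonic change of
basis, and the output is $\Phi$. Finally, any isometry $X$ extends to a
unitary on its input and output together, sending $\psi\otimes|0\rangle$
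to $|0\rangle\otimes X\psi$. This gives a three-layer local unitary $U$
with $U(\Psi\otimes|0\rangle)=|0\rangle\otimes\Phi$. The two models thus
have the same topological order \cite{CGW}, and conjugating by $U$
turns the string operators of a string-net model into those of the
magnet.

It remains to prove (d), for which I use two published results. First,
string-net models have local topological order \cite{QW,JNPW}. This
means that all states annihilated by the terms within a fixed distance
of a rectangle have the same reduced density matrix on that rectangle.
Second, consider a gapped finite-range RK Hamiltonian on the torus
which has this property, and whose restrictions to squares are
uniformly gapped. For large $L$ it keeps at least half its gap under
any finite-range perturbation weaker than an $L$-independent threshold
\cite{MZ}. The gap here is the one above the levels descending from the
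ground states.

To apply this, adjoin the ancillas to $H$, pin each to $|0\rangle$ by a
one-site projector, and call the result $H'$. The ancillas are
decoupled, so it suffices to treat $H'$. Conjugate by $U$ the $h_p$ and
the projectors pinning the initial ancillas. This gives commuting local
projectors $Q_y$ whose common kernel is $\ker H'$. They inherit local
topological order, because $U$ has finite depth.

Every inequality leading to (\ref{main}) is a sum of inequalities
between spin operators of bounded range. Hence $H'=\sum_xg_x$ with
local $g_x\ge0$, and the $g_x$ include $\mu$ times each term of $R$,
compressed to ${\cal S}$. Suppose that $\psi$ is annihilated by all the
$g_x$ within a large fixed distance of $Q_y$. Then the nearby ancillas
are in $|0\rangle$, and $\gamma_i\psi=0$ at nearby sites. Spin
operators near $Q_y$ can therefore be evaluated by normal ordering and
replacing $b_i$ by $\beta_i$, so their expectation values depend only
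on the state of the nearby cells. These cells are singly occupied and
obey their constraints. By (\ref{star}) and (\ref{plaq}), their state
is locally the image under $W$ of one annihilated by the nearby $h_p$.
By local topological order, $\psi$ agrees with a ground state on the
support of $Q_y$, so $Q_y\psi=0$.

This is an inclusion of kernels in a space of bounded dimension. By
periodicity there is thus a single constant $C$ with
$Q_y\le C\sum_{x\ {\rm near}\ y}g_x$ for all $y$. For small fixed
$\epsilon>0$ one can then write
$$
H'=\epsilon\sum_yQ_y+\sum_xg'_x
$$
with local $g'_x\ge0$. Each $g'_x$ annihilates the ground states. By
local topological order it also annihilates the common kernel of the
$Q_y$ in a bounded neighbourhood. Move a small fixed multiple of those
$Q_y$ from the first sum into $g'_x$, leaving a positive multiple of
each behind. Now every term has as its kernel the common kernel of a
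set of $Q_y$, and is bounded below by a constant times their sum. The
$Q_y$ commute, so every partial sum of terms is uniformly gapped, and
local topological order holds. The theorem of \cite{MZ} applies, which
proves (d).

The simplicity of the interactions is paid for by the unit cell. A
plaquette cell has $(q+1)^4$ sources before any wire is drawn, so
$\ell$ is very large and $c_q$ is very small. I have not tried to
optimize either. The exchange constants take both signs and vanish on
many bonds, and the field is not uniform. The result therefore settles
which interactions suffice, but is not a proposal for a material. The
construction also applies to the non-commuting Hamiltonians of
\cite{Fendley07,FIT} and reproduces their ground spaces, although it
does not decide whether they are gapped. It would be interesting to
know how small the unit cell of a Heisenberg magnet with exact
Fibonacci ground states can be, and whether the field can be removed so
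that spin-rotation symmetry is restored.

\end{document}
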